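\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{parskip}
\usepackage[hidelinks,bookmarksnumbered=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GP}{\mathrm{GP}}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{section}

\title{\bfseries A short proof of the Pham--Tran--Xue theorem on geometric progressions in distance sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M_{\GP,d}(p)$ be the maximum cardinality of a subset of $\F_p^d$
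that does not determine three distinct nonzero distances in geometric
progression. Pham, Tran, and Xue proved that, for all large primes $p$
and all $m\geq0$,
\[
 p^{m+\frac7{26}}\leq M_{\GP,2m+1}(p)\leq Cp^{m+\frac{16}{25}}.
\]
We give a simpler proof, which also raises $\frac7{26}$ to
$\frac{10}{37}$. Our examples come from the points of a random lattice
in a Euclidean ball, so that one volume estimate replaces a weighted
count of digit strings and its numerical verification. The reduction to
dimension one uses Parseval's identity and no Gauss sums.
\end{abstract}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $p\geq7$ be a prime. The distance set of $E\subset\F_p^d$ is
\[
 \Delta(E)=\{Q_d(x-y):x,y\in E\},
 \qquad\text{where}\quad Q_d(z)=z_1^2+\cdots+z_d^2.
\]
By a theorem of Iosevich and Rudnev~\cite{IR}, $\Delta(E)$ fills a
positive proportion of $\F_p$ once $d\geq2$ and
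$|E|\geq Cp^{\frac{d+1}2}$. Examples of Hart, Iosevich, Koh, and
Rudnev~\cite{HIKR} show that this exponent is optimal for odd $d$.
Pham, Tran, and Xue~\cite{PTX} recently found that a smaller exponent
suffices if one only asks for the following pattern in $\Delta(E)$.

\begin{definition}\label{def:admissible}
A geometric progression $x,xr,xr^2$ in $\F_p^\times$ is
\emph{nondegenerate} if $r^2\ne1$. We call $E\subset\F_p^d$
\emph{admissible} if no such progression lies in $\Delta(E)$, and we
denote by $M_{\GP,d}(p)$ the maximum size of an admissible subset of
$\F_p^d$.
\end{definition}

The purpose of this paper is to give a simple proof of the following
bounds.

\begin{theorem}\label{thm:main}
There is an absolute constant $p_0$ such that
\[
 p^{m+\frac{10}{37}}\leq M_{\GP,2m+1}(p)\leq16p^{m+\frac{16}{25}}
\]
for all primes $p\geq p_0$ and all integers $m\geq0$.
\end{theorem}

The main theorem of~\cite{PTX} is this statement with $\frac7{26}$ in
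place of $\frac{10}{37}$ and an unspecified absolute constant in place
of $16$. Since $\frac{10}{37}>\frac7{26}$, it is contained in
Theorem~\ref{thm:main}. As in~\cite{PTX}, the theorem is deduced from
the case of the line.

\begin{proposition}\label{prop:line}
Admissible subsets of $\F_p$ satisfy the following bounds.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item If $A\subset\F_p$ is admissible, then $|A|\leq4p^{\frac{16}{25}}$.
\item If $p$ is sufficiently large, then some admissible
      $A\subset\F_p$ has $|A|\geq p^{\frac{10}{37}}$.
\end{enumerate}
\end{proposition}

Three nonzero squares $u^2,v^2,w^2$ are in geometric progression
exactly when $v^2=\pm uw$. As $A-A$ is symmetric, the sign can be
absorbed into $w$. Hence, $A\subset\F_p$ is admissible if and only if
\begin{equation}\label{eq:criterion}
 u,v,w\in(A-A)\setminus\{0\},\quad v^2=uw
 \qquad\Longrightarrow\qquad u^4=v^4.
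\end{equation}
Thus, part~(i) is a result on geometric progressions in difference
sets. Before~\cite{PTX}, Ahmadi and Shparlinski~\cite{AS} had found
such progressions when $|A|\geq Cp^{\frac23}$.

\paragraph{Main ideas and relation to earlier proofs.}
The principal change is in part~(ii), which has the longest proof
in~\cite{PTX}. There, a subset of $\{0,1,2,3\}^L$ is mapped to $\F_p$
by a random linear form, and the least popular difference of each
accidental progression is removed. The full cube does not give the
required exponent. The authors therefore prescribe the digit
frequencies $5:8:8:5$, apply Stirling's formula, and estimate the
difference multiplicities with auxiliary weights. The exponent is then
checked by comparing two integers of more than $1400$ digits.

We keep their random map and their deletion rule, but we use no digits.
What the four digits provide is that every difference is at most three
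times a primitive vector. For lattice points in a convex body, this
holds as soon as we discard the points that are congruent to another
one modulo $4$. For a ball of volume $4^{k-2}$ in $\R^k$ and a random
lattice, few points are discarded. The difference multiplicities are
now volumes of intersections of two balls, and the parallelogram law
bounds them. No frequencies or weights have to be chosen, and the final
numerical check is $3^5<2^8$. Random lattice points in a ball were used
for a different additive problem by Lovett and Regev~\cite{LR}. The use
of volumes in place of lattice point counts is familiar from the work
of Green and Wolf~\cite{GW} on Behrend's construction.

The second change is in the reduction to the line. Following Pham,
Shen, and Xue~\cite{PSX}, the argument in~\cite{PTX} projects along a
random totally isotropic subspace $W$. It controls the projection by
counting pairs at distance zero, which requires the Fourier transform
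of the cone $Q_d=0$. We instead bound the probability that a fixed
frequency lies in $W^\perp$, as in Chen's projection
theorems~\cite{Chen}. Parseval's identity then gives the same
comparison directly.

For part~(i), we claim no new idea. We give the variance argument
of~\cite{PTX} in a shorter form, so that the proof of the theorem is
complete. No result of~\cite{PTX} is assumed. Apart from textbook
facts, we quote only Pl\"unnecke's inequality.

{\bf Structure.} In Section~\ref{sec:reduction}, we show that
Proposition~\ref{prop:line} implies Theorem~\ref{thm:main}. The upper
bound on the line is proved in Section~\ref{sec:upper}, and the
examples are constructed in Section~\ref{sec:lower}.
Section~\ref{sec:remarks} comments on the exponent that they give.

\section{Reduction to dimension one}\label{sec:reduction}

We give a new proof of the following comparison
from~\cite[Proposition~2.1]{PTX}.

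\begin{proposition}\label{prop:comparison}
For all $m\geq0$, we have
\[
 p^mM_{\GP,1}(p)\leq M_{\GP,2m+1}(p)\leq4p^mM_{\GP,1}(p).
\]
\end{proposition}

There is nothing to prove when $m=0$, so let $m\geq1$ and $d=2m+1$.

\subsection{A random isotropic subspace}

We use two standard facts on quadratic forms over $\F_p$; see
\cite[Chapter~IV, \S1]{Serre}. First, nondegenerate forms are
classified by their rank and discriminant. We may therefore fix linear
coordinates $(x,y,z)\in\F_p^m\times\F_p^m\times\F_p$ in which
\[
 Q_d=x_1y_1+\cdots+x_my_m+\kappa z^2,\qquad\kappa\ne0.
\]
Second, by Witt's theorem, the orthogonal group of $Q_d$ is transitive
on the nonzero vectors with any given value of $Q_d$.

Orthogonal complements are taken for the bilinear form
$\langle\cdot,\cdot\rangle$ of $Q_d$. Put $W_0=\{x=0,\ z=0\}$, so that
$W_0^\perp=\{x=0\}$. Let $W=gW_0$, where $g$ is a uniformly random
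element of the orthogonal group.

\begin{lemma}\label{lem:frequency}
Every nonzero $\xi\in\F_p^d$ satisfies $\Pr(\xi\in W^\perp)\leq2p^{-m}$.
\end{lemma}

\begin{proof}
The vector $g^{-1}\xi$ is uniformly distributed on the nonzero
solutions of $Q_d=Q_d(\xi)$, and $\xi\in W^\perp$ means that this
vector has $x=0$. At most $2p^m$ solutions have $x=0$. Exactly
$(p^m-1)p^m$ solutions have $x\ne0$, since each such $x$ and each $z$
leave $p^{m-1}$ choices of $y$. The probability is therefore at most
$\frac2{p^m+1}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:comparison} and Theorem~\ref{thm:main}}

\begin{proof}[Proof of Proposition~\ref{prop:comparison}]
Write $M=M_{\GP,1}(p)$. For $A\subset\F_p$, the usual cylinder
$\{0\}\times\F_p^m\times A$ (see \cite{HIKR,IKR}) has distance set
$\kappa\Delta(A)$. It is admissible whenever $A$ is, and the lower
bound follows.

Now let $E\subset\F_p^d$ be admissible and nonempty. For fixed $x$, the
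set $A_x$ of last coordinates of the points $(x,y,z)\in E$ satisfies
$\kappa\Delta(A_x)\subseteq\Delta(E)$, so $|A_x|\leq M$. Thus, $E$
meets at most $p^mM$ cosets of $W_0$. Applying this to the admissible
set $g^{-1}E$, we see that $E$ meets at most $p^mM$ cosets of $W$.

Let $\widehat E(\xi)=\sum_{v\in E}e^{2\pi i\langle v,\xi\rangle/p}$.
Parseval's identity on $\F_p^d/W$ and the Cauchy--Schwarz inequality
give
\[
 \sum_{\xi\in W^\perp}|\widehat E(\xi)|^2
 =p^{m+1}\sum_{U\in\F_p^d/W}|E\cap U|^2
 \geq\frac pM|E|^2.
\]
We take expectations, separate the term $\xi=0$, and use
Lemma~\ref{lem:frequency} together with
$\sum_{\xi\in\F_p^d}|\widehat E(\xi)|^2=p^{2m+1}|E|$. This yields
\[
 \Bigl(\frac pM-1\Bigr)|E|^2\leq2p^{m+1}|E|.
\]
Finally, $M\leq\frac p2$. Indeed, if $|A|>\frac p2$, then $A-A=\F_p$,
and the triple $1,2,4$ violates \eqref{eq:criterion}. Hence,
$\frac pM-1\geq\frac p{2M}$, and $|E|\leq4p^mM$.
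\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Insert the two bounds of Proposition~\ref{prop:line} into
Proposition~\ref{prop:comparison}. The restriction on $p$ comes only
from Proposition~\ref{prop:line}(ii), so it does not depend on $m$.
\end{proof}

\section{Proof of Proposition~\ref{prop:line}\textup{(i)}}\label{sec:upper}

In this section, which follows \cite[Section~3]{PTX}, $A\subset\F_p$ is
an admissible set of size $n\geq1$. We call $t\in\F_p^\times$
\emph{good} if $t^4\ne1$. The value $t=2$ is good because $p\geq7$.
Let $i_t(s)$ be the number of pairs $(a,b)\in A^2$ with $b-ta=s$.

\subsection{An injective map}

Pl\"unnecke's inequality \cite[Theorem~1.1]{Petridis2012} gives the
following: if $A,B$ are finite nonempty subsets of an abelian group and
$|A+B|\leq K|A|$, then $|X+B+B|\leq K^2|X|$ for some nonempty
$X\subseteq A$. We combine it with a pigeonhole argument of the kind
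used for arithmetic progressions by Croot, Ruzsa, and
Schoen~\cite{CRS}.

\begin{lemma}\label{lem:injective}
We have $n^3\leq p^2$ and $|A-A|\geq n^{\frac54}$. Moreover,
$i_t(s)\leq p/n$ for all good $t$ and all $s\in\F_p$.
\end{lemma}

\begin{proof}
For good $t$, the map $\Phi_t(a,b,c)=(b-ta,c-tb)$ is injective on
$A^3$. Indeed, two triples with the same image differ by a vector
$(u,tu,t^2u)$, and \eqref{eq:criterion} forces $u=0$. Hence,
$n^3\leq p^2$. The $n\,i_t(s)$ triples with $b-ta=s$ are mapped into a
line, so $n\,i_t(s)\leq p$.

Take $X$ from Pl\"unnecke's inequality with $B=-A$ and $K=|A-A|/n$.
Since $\Phi_2$ maps $A\times X\times X$ into
$(X-A-A)\times(X-A-A)$, we get $n|X|^2\leq K^4|X|^2$. Thus,
$K\geq n^{\frac14}$.
\end{proof}

\subsection{Products and ratios of differences}

The sum of the energies $\sum_si_t(s)^2$ over $t$ was computed by
Bourgain, Katz, and Tao~\cite{BKT}. The passage from products to ratios
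below also appears in the work of Petridis~\cite{Petridis2016}.

\begin{proof}[Proof of Proposition~\ref{prop:line}\textup{(i)}]
We may assume that $n^2\geq10p$, as otherwise $n<4\sqrt p$. For
$t\in\F_p^\times$, let $P(t)$ and $R(t)$ count the quadruples
$(a,a',b,b')\in A^4$ with $a\ne a'$ and
\[
 (a-a')(b-b')=t,\qquad\text{respectively}\qquad\frac{b-b'}{a-a'}=t.
\]
Both functions have sum $n^2(n-1)^2$. They also have the same sum of
squares, because $xy=x'y'$ is equivalent to $x/x'=y'/y$ in
$\F_p^\times$. Therefore, for any constant $\mu$,
\begin{equation}\label{eq:product-ratio}
 \sum_{t\ne0}(P(t)-\mu)^2=\sum_{t\ne0}(R(t)-\mu)^2.
\end{equation}
We take $\mu=\frac{n^4}p-n^2$. Counting the solutions of
$b-ta=b'-ta'$ gives $\sum_si_t(s)^2=R(t)+n^2$, so
\[
 R(t)-\mu=\sum_si_t(s)^2-\frac{n^4}p.
\]
Since $\sum_si_t(s)=n^2$, this quantity is nonnegative by the
Cauchy--Schwarz inequality. It is at most $pn$ for good $t$ by
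Lemma~\ref{lem:injective}, and at most $n^3$ for the other values of
$t$, of which there are at most four. Its sum over $t\ne0$ is
\[
 n^2(n-1)^2-(p-1)\mu=\frac{n^2(p-n)^2}p\leq pn^2.
\]
Hence, the right side of \eqref{eq:product-ratio} is at most
$p^2n^3+4n^6\leq5p^2n^3$.

Let $v\in(A-A)\setminus\{0\}$. By \eqref{eq:criterion}, at most four
pairs $(u,w)$ of differences have $uw=v^2$. Thus, $P(v^2)\leq4n^2$, and
\[
 \mu-P(v^2)\geq\frac{n^4}p-5n^2\geq\frac{n^4}{2p}.
\]
The square $v^2$ takes $\frac12(|A-A|-1)\geq\frac13n^{\frac54}$ values.
Now \eqref{eq:product-ratio} gives
\[
 \frac{n^{\frac54}}3\cdot\frac{n^8}{4p^2}\leq5p^2n^3.
\]
That is, $n^{\frac{25}4}\leq60p^4$, and so $n\leq2p^{\frac{16}{25}}$.
\end{proof}

\section{Proof of Proposition~\ref{prop:line}\textup{(ii)}}\label{sec:lower}

We choose a lattice $\Lambda\subset\R^k$ and a homomorphism
$\phi:\Lambda\to\F_p$. These determine a set of forbidden differences,
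all of which can be avoided by removing less than half of a ball. The
lattice points in a translate of the remainder give the set $A$.

Since $3^5<2^8$, we have
$96\sqrt3=2^5\cdot3^{\frac32}<2^{\frac{37}5}$. Fix a real number $b$
with $96\sqrt3<b<2^{\frac{37}5}$, and put
\[
 k=\lfloor\log_bp\rfloor,\qquad N=4^{k-2}.
\]
Throughout this section, $p$ is sufficiently large, and hence so is
$k$.

\subsection{The ball and the lattice}

Let $B\subset\R^k$ be the open Euclidean ball of volume $N$ centered at
the origin. We scale the norm $\|\cdot\|$ so that $B$ has radius $1$,
and we define
\[
 \rho(u)=\frac{\vol(B\cap(B+u))}N\qquad(u\in\R^k).
\]
This function is continuous and vanishes outside $2B$, and
$\int\rho=N$ by Fubini's theorem.

The lattice is supplied by the Minkowski--Hlawka theorem~\cite{Hlawka}.
We recall the standard averaging proof; compare Rogers~\cite{Rogers}.

\begin{lemma}\label{lem:hlawka}
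Let $k\geq2$, and let $f:\R^k\to[0,\infty)$ be bounded, compactly
supported, and Riemann integrable, with $\int f<1$. Then some lattice
$\Lambda$ of covolume $1$ satisfies
$\sum_{u\in\Lambda\setminus\{0\}}f(u)<1$.
\end{lemma}

\begin{proof}
For a large prime $q$, choose a nonzero $a\in\F_q^k$ uniformly. The
lattice
\[
 \Lambda=q^{-\frac1k}\{x\in\Z^k:a\cdot x\equiv0\pmod q\}
\]
has covolume $1$. If $x\in q\Z^k\setminus\{0\}$, then $q^{-1/k}x$ lies
outside the support of $f$. Every other nonzero $x\in\Z^k$ satisfies
the congruence with probability less than $1/q$. The expected sum is
therefore at most $q^{-1}\sum_{x\in\Z^k}f(q^{-1/k}x)$, and this Riemann
sum tends to $\int f$ as $q\to\infty$.
\end{proof}

The next lemma contains the only volume estimate that we need.

\begin{lemma}\label{lem:lattice}
There is a lattice $\Lambda\subset\R^k$ of covolume $1$ such that, with
$\mathcal D=(\Lambda\cap2B)\setminus\{0\}$,
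\[
 \sum_{u\in4\Lambda\setminus\{0\}}\rho(u)<\frac14,\qquad
 |\mathcal D|<\frac p2,\qquad
 \sum_{u\in\mathcal D}\rho(u)^{\frac13}<\frac{p^{\frac13}}2.
\]
\end{lemma}

\begin{proof}
Let $\|u\|=r<2$. By the parallelogram law, $B\cap(B+u)$ lies in the
ball with center $u/2$ and radius $(1-r^2/4)^{1/2}$. Thus,
$\rho(u)\leq(1-r^2/4)^{k/2}$. The AM--GM inequality for the four
numbers $\frac{r^2}{12},\frac{r^2}{12},\frac{r^2}{12},1-\frac{r^2}4$
gives $r^6(1-r^2/4)\leq\frac{27}4$. In polar coordinates, we obtain
\begin{equation}\label{eq:volume}
 \int\rho^{\frac13}
 \leq kN\int_0^2r^{k-1}\Bigl(1-\frac{r^2}4\Bigr)^{\frac k6}\,dr
 \leq2kN\Bigl(\frac{27}4\Bigr)^{\frac{k-1}6}
 \leq k\,(96\sqrt3)^{\frac k3}.
\end{equation}
Consider the function
\[
 f(u)=4\rho(4u)+\frac2p\mathbf1_{2B}(u)
      +2p^{-\frac13}\rho(u)^{\frac13}.
\]
The first term has integral $4^{1-k}N=\frac14$. Since $p\geq b^k$, the
other two have integrals at most $(8/b)^k$ and $2k(96\sqrt3/b)^{k/3}$,
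which tend to zero. Hence, Lemma~\ref{lem:hlawka} applies to $f$. On
the resulting lattice with the origin removed, each of the three terms
has sum less than $1$. These are the three assertions.
\end{proof}

\subsection{Removing the forbidden differences}

The random homomorphism and the bound \eqref{eq:cost} below are adapted
from \cite[Lemma~4.1]{PTX}, as is the use of the multiples $1,2,3$ of a
primitive vector.

\begin{proof}[Proof of Proposition~\ref{prop:line}\textup{(ii)}]
We first choose the homomorphism. Take $\Lambda$ and $\mathcal D$ from
Lemma~\ref{lem:lattice}, and fix a basis of $\Lambda$. For
$u\in\Lambda$, let $\ell_u\in\F_p[X_1,\ldots,X_k]$ be the linear form
whose coefficients are the coordinates of $u$ modulo $p$. Thus,
$\ell_u=0$ if and only if $u\in p\Lambda$. Choose $\alpha\in\F_p^k$
uniformly and put $\phi(u)=\ell_u(\alpha)$.

Call $(u,v,w)\in\mathcal D^3$ \emph{accidental} if
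$\ell_v^2-\ell_u\ell_w$ is a nonzero polynomial that vanishes at
$\alpha$. A nonzero quadratic polynomial has at most $2p^{k-1}$ zeros
in $\F_p^k$, so each triple is accidental with probability at most
$2/p$. From each accidental triple, select an entry at which $\rho$ is
smallest. Bounding a minimum by the geometric mean, we find that the
expected sum of $\rho$ over the selected vectors is at most
\begin{equation}\label{eq:cost}
 \frac2p\sum_{u,v,w\in\mathcal D}\min\{\rho(u),\rho(v),\rho(w)\}
 \leq\frac2p\Bigl(\sum_{u\in\mathcal D}\rho(u)^{\frac13}\Bigr)^3
 <\frac14.
\end{equation}
Fix $\alpha$ for which this sum is less than $\frac14$. Let
$\mathcal F$ consist of the selected vectors and the nonzero vectors of
$4\Lambda$. Then $\sum_{u\in\mathcal F}\rho(u)<\frac12$.

We next remove these differences. The set
\[
 S=B\setminus\bigcup_{u\in\mathcal F}(B+u)
\]
has volume greater than $N/2$. The average of $|\Lambda\cap(S-z)|$ over
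$z\in\R^k/\Lambda$ equals $\vol(S)$, so for some $z$ the set
$\mathcal C=\Lambda\cap(S-z)$ has more than $N/2$ elements. By
construction, all nonzero differences of $\mathcal C$ belong to
$\mathcal D\setminus\mathcal F$. Moreover, each of them is $1$, $2$, or
$3$ times a primitive vector of $\Lambda$. Indeed, suppose that
$x,y\in S$ and $x-y=jh$, with $h\in\Lambda\setminus\{0\}$ and $j\geq4$.
Then $x-4h$ lies on the segment from $x$ to $y$, and hence in $B$. This
gives $x\in B+4h$, contrary to $x\in S$.

We claim that all nonzero $u,v,w\in\mathcal C-\mathcal C$ satisfy
\begin{equation}\label{eq:rigid}
 \phi(v)^2=\phi(u)\phi(w)\qquad\Longrightarrow\qquad u=w=\pm v.
\end{equation}
Assume the equation on the left. No entry of $(u,v,w)$ lies in
$\mathcal F$, so the triple is not accidental, and
$\ell_v^2=\ell_u\ell_w$ as polynomials. Write $v=jh$ with $h$ primitive
and $1\leq j\leq3$. Then $\ell_u\ell_w=j^2\ell_h^2\ne0$, and unique
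factorization gives $\ell_u=s\ell_h$ for some integer $s$. For each
integer $i$ with $0<|i|<p/2$, choose $i'\equiv is\pmod p$ with
$|i'|<p/2$. Then $(iu-i'h)/p$ belongs to $\Lambda$ and has norm less
than $2$. If $u$ and $h$ were linearly independent over $\R$, these
would be $p-1$ distinct elements of $\mathcal D$, whereas
$|\mathcal D|<p/2$. Therefore, $u=j_1h$, and likewise $w=j_2h$, with
integers $1\leq|j_1|,|j_2|\leq3$. Now $j_1j_2\equiv j^2\pmod p$, and
this is an equality once $p>18$. As $j^2\in\{1,4,9\}$, it forces
$j_1=j_2=\pm j$, which proves \eqref{eq:rigid}.

Finally, let $A=\phi(\mathcal C)$. By \eqref{eq:rigid}, the set $A$
satisfies \eqref{eq:criterion}, so it is admissible. The map $\phi$ is
injective on $\mathcal C$: if a nonzero difference $v$ had $\phi(v)=0$,
then the triple $(v,v,-v)$ would violate \eqref{eq:rigid}. Hence,
\begin{equation}\label{eq:size}
 |A|>\frac N2=\frac{4^k}{32}\geq\frac{p^{\log_b4}}{128}.
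\end{equation}
Since $b<2^{\frac{37}5}$, we have $\log_b4>\frac{10}{37}$. Thus,
$|A|\geq p^{\frac{10}{37}}$ for all sufficiently large $p$.
\end{proof}

\section{Further remarks}\label{sec:remarks}

\paragraph{The exponent of the construction.}
The proof of \eqref{eq:size} is valid for every fixed $b>96\sqrt3$.
Therefore, $\frac{10}{37}$ can be replaced in Theorem~\ref{thm:main} by
any fixed number below
\[
 \frac{\log4}{\log(96\sqrt3)}=0.2710\ldots,
\]
with $p_0$ depending on that number. The corresponding limit for the
construction in~\cite{PTX} is $0.2693\ldots$, while
$\frac7{26}=0.2692\ldots$. The larger margin is the reason that no
delicate numerical estimate is needed here.

\paragraph{The remaining gap.}
The points of $\mathcal C$ are distinct modulo $4\Lambda$, so
$|\mathcal C|\leq4^k$. Thus, for a given $k$, a larger ball would gain
at most a constant factor. The problem of finding the true order of
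$M_{\GP,1}(p)$, raised in~\cite{PTX}, remains open.

\end{document}
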